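# Multi-mean-payoff games with one counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study games on finite graphs in which the protagonist must satisfy several mean-payoff objectives, under the assumption that a counter (the energy of the antagonist) stays nonnegative. We prove that determining the winner is undecidable with three mean-payoff dimensions. It follows that multi-dimensional mean-payoff games on one-counter automata are undecidable, even without zero tests, which answers a question of Abdulla et al. (2014). We then prove that the value of a game under an energy assumption can nevertheless be computed to any precision, in every dimension. Deciding whether the value is nonnegative is therefore $\Pi^0_1$-complete from dimension three on.

## 1 Introduction

Reactive synthesis asks for a controller that meets a specification against every behaviour of its environment, and is usually solved as a game on a graph. For specifications about resources, two objectives are standard. A *mean-payoff* objective bounds the long-run average of the edge weights [7]. An *energy* objective requires their running sum to stay nonnegative [3].

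On finite graphs, conjunctions of these objectives are decidable in the main cases. Multi-mean-payoff games, and multi-energy games with unknown initial credit, are co-NP-complete [12]. Bruyère, Hautem, Randour and Raskin [4] placed the conjunction of one energy objective and one mean-payoff objective in co-NP.

Much less is known when an unbounded counter is part of the arena. Mean-payoff games on pushdown systems are undecidable [5], but the proof stores words on the stack. Bruyère et al. observe that their games reduce to pushdown mean-payoff games with a *one-letter* stack alphabet, a class for which they knew no result. Abdulla et al. [1] had left open the decidability of (multi-dimensional) mean-payoff games on one-counter automata.

In [4], the protagonist $\mathcal P_1$ loses when the counter becomes negative. We study the opposite convention, where the counter is an *assumption* on the antagonist $\mathcal P_2$. This models an environment that can only withdraw what it has deposited.

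**Main contributions.** We first prove that these games are undecidable with three mean-payoff dimensions (Theorem 3). This settles the multi-dimensional question of [1] negatively (Corollary 4). Usual simulations of counter machines punish a false move by a bounded loss, which a mean payoff ignores. We instead store the configuration in the *ratios* between the accumulated weights and the counter, so that a false move costs a positive fraction of the elapsed time.

We then prove that the value is computable to any precision, in every dimension and for both fixed and unknown initial credit (Theorem 9). The proof shows that rescaled finite-horizon values converge at a computable rate, with no ergodicity assumption. Their limit yields finite certificates for both players.

The exact problem in dimension two remains open. Our approximation algorithm does not cover zero tests, and we give no bound on its running time.

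**Related work.** Abdulla et al. [1] prove that energy games on one-counter automata with *fixed* initial credit are decidable in dimension one and undecidable in dimension two. Sağlam and Zetzsche [10] classify energy-like games over many other storage mechanisms. Multi-dimensional mean-payoff problems on pushdown systems are studied in [6], for one player and for modular strategies. Velner [11] proves undecidability for Boolean combinations of mean-payoff conditions on finite graphs, whereas we use only conjunctions of mean-payoff-inf conditions.

We reuse several ideas. Checking a claim by running a counter down against an energy level is familiar from [1]. Restarting a simulation at a scale that makes the past negligible comes from [11]. Our planar programs resemble piecewise-constant derivative systems [2], and splitting a number into summands that are checked separately is inspired by [8]. The approximation uses the cycle decomposition of [7]. Passing from a long game with vector payoffs to a continuous limit goes back, for repeated games, to Vieille [13].

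**Structure of the paper.** Section 2 defines the games. Section 3 treats the exact problem, and Section 4 the approximation of the value.

## 2 Preliminaries

**Game structures.** A *game structure of dimension $d$* is a tuple $G=(V,V_1,V_2,E,w)$. Here $(V,E)$ is a finite directed multigraph in which every vertex has an outgoing edge, the partition $V=V_1\cup V_2$ assigns the vertices to the players, and
$$w=(w_0;w_1,\dots,w_d):E\to\mathbb Z\times\mathbb Q^d .$$
The component $w_0$ updates the counter. We put $n=|V|$. We let $W$ be a positive integer bounding all $|w_i(e)|$, and $W_0$ the least positive integer bounding all $|w_0(e)|$. Vectors are compared componentwise, $\|\cdot\|$ is the maximum norm, and $\mathbf 1=(1,\dots,1)$.

A *play* $\rho$ is an infinite path, and $\rho[0,s]$ is its prefix with $s$ edges. The weight of a finite path is the sum of the weights of its edges.

The *cycle decomposition* of a path pushes its edges on a stack, and removes a simple cycle $C$ from the top as soon as one is closed. If $j$ edges remain on the stack, we say that this cycle has *level* $j$ and *type* $(j,C)$. The stack is always a simple path, so $0\le j<n$.

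**Strategies.** A strategy of $\mathcal P_i$ maps each finite path ending in $V_i$ to an outgoing edge. It is *memoryless* if it depends only on the last vertex. A player *ensures* a property from $v$ if he has a strategy all of whose consistent plays from $v$ satisfy it.

**Objectives.** Given an *initial credit* $c\in\mathbb N$, the counter after $s$ steps is $c+w_0(\rho[0,s])$. The payoff of $\mathcal P_1$ is $P_c(\rho)=+\infty$ if the counter ever becomes negative. Otherwise it is
$$P_c(\rho)=\min_{1\le i\le d}\ \liminf_{s\to\infty}\frac{w_i(\rho[0,s])}{s}.$$
The *value* $\mathrm{val}(v,c)$ is the supremum of the numbers $\nu$ such that $\mathcal P_1$ ensures $P_c\ge\nu$ from $v$. The value for unknown credit is $\mathrm{val}(v)=\inf_c\mathrm{val}(v,c)$. All values lie in $[-W,W]\cup\{+\infty\}$.

**Decision problems.** The *threshold problem* asks, given $G$, $v$ and $c$, whether $\mathcal P_1$ ensures $P_c\ge0$ from $v$. Its *unknown credit* variant asks whether he does so for every $c$. Other rational thresholds are handled by shifting $w_1,\dots,w_d$.

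**Remark 1.** If $w_0$ takes values in $\{-1,0,1\}$, then $G$ is a weighted one-counter automaton without zero tests. The usual semantics disables decrements at counter value zero. It agrees with ours whenever every decrementing edge leaves a vertex of $\mathcal P_2$ that also has a non-decrementing edge.

For $d=1$, the goal of $\mathcal P_2$ is an energy objective together with a strict mean-payoff-sup objective on $-w_1$. The unknown credit problem is then decidable by [4].

**Introductory example.** The following game shows how $\mathcal P_2$ exploits the counter.

**Example 2.** Let $d=2$. The play cycles through three stages. Each loop below is a self-loop on its own vertex, and all other edges have weight zero.

1. $\mathcal P_2$ charges the counter with the loop $(1;1,1)$.
2. $\mathcal P_1$ makes transfers with the loop $(0;1,-1)$, and then with the loop $(0;-1,1)$.
3. $\mathcal P_2$ chooses one of the loops $(-1;-2,0)$ and $(-1;0,-2)$, and discharges the counter with it.

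With credit $0$, the two accumulated weights always sum to twice the counter. If $\mathcal P_2$ had to announce his last choice before the transfers, $\mathcal P_1$ could keep both weights nonnegative.

In the given order, $\mathcal P_2$ wins. He charges $N$ times, with $N$ much larger than the elapsed time, and then discharges against the smaller weight. Within $O(N)$ steps, either the transfers or the discharge bring some weight down to about $-N$. Repeating this with growing $N$ makes the payoff negative.

## 3 Exact setting

This section proves the following result.

**Theorem 3.** *Both variants of the threshold problem are undecidable in dimension three. More precisely, from a two-counter machine $\mathcal M$ one can construct a game structure of dimension three, with counter updates in $\{-1,0,1\}$, and a vertex $v_0$ with the following properties.*

- *If $\mathcal M$ does not halt, then for every credit $c_0$, player $\mathcal P_1$ can keep the three accumulated weights at least $-10c_0$ for as long as the counter is nonnegative.*
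- *If $\mathcal M$ halts, then $\mathcal P_2$ ensures $P_0\le-\theta$ for some $\theta>0$.*

**Corollary 4.** *Games on one-counter automata with a conjunction of three mean-payoff-inf objectives are undecidable, even without zero tests. This remains true if one or two of the objectives are replaced by energy objectives of $\mathcal P_1$, with zero or unknown initial credit.*

We first simulate $\mathcal M$ by a game on one point of the real plane. We then realize that game with a counter and three weights.

### 3.1 Planar programs

A *planar program* is a finite graph of instructions acting on a point $z=(a,b)\in\mathbb R^2$. There are three kinds of instructions.

- $\mathsf{move}(e)$, with $e\in\mathbb Z^2\setminus\{0\}$: player $\mathcal P_1$ chooses $s\in\mathbb R$ and replaces $z$ by $z+se$.
- $\mathsf{assert}(\alpha a+\beta b\ge\gamma)$, with $\alpha,\beta,\gamma\in\mathbb Z$: player $\mathcal P_1$ loses if the inequality is false.
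- A *choice*, by a designated player, among finitely many next instructions.

Player $\mathcal P_1$ wins if no assertion ever fails. We freely use rational data, which can be rescaled, and equalities, which are pairs of assertions.

For $\beta>0$, let $\mathsf{comb}(\alpha,\beta)$ be the sequence
$$\mathsf{move}(\beta,-\alpha);\quad\mathsf{assert}(a=0);\quad\mathsf{move}(\beta,-1);\quad\mathsf{assert}(b=0).$$
The only way through it leads from $(a,b)$ to $(0,(\alpha a+\beta b)/\beta)$, and then to $(\alpha a+\beta b,0)$. Let $\mathsf{comb}(\alpha,0)$ be
$$\mathsf{move}(0,1);\quad\mathsf{assert}(b=0);\quad\mathsf{comb}(\alpha,1).$$
Thus in all cases $\mathsf{comb}(\alpha,\beta)$ forces the update $(a,b)\mapsto(\alpha a+\beta b,0)$.

**Lemma 5.** *From $\mathcal M$ one can construct a planar program with initial point $z_0=(3,0)$, in which every cycle contains an assertion, such that:*

- *if $\mathcal M$ does not halt, $\mathcal P_1$ wins while keeping $z$ in $[0,3]^2$;*
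- *if $\mathcal M$ halts, $\mathcal P_1$ has no winning strategy.*

*Proof.* Let $F=\{4^{-k}\mid k\in\mathbb N\}\cup\{0\}$. The block $\mathsf{Safe}$ repeats $\mathsf{assert}(0\ge0)$ forever. In the block $\mathsf{Pow}$, player $\mathcal P_1$ chooses between

- $\mathsf{assert}(a=1)$; go to $\mathsf{Safe}$;
- $\mathsf{assert}(0\le a\le\frac14)$; $\mathsf{comb}(4,0)$; go to $\mathsf{Pow}$.

He wins from $\mathsf{Pow}$ at $(a,0)$ if and only if $a\in F$. Indeed, if $a\notin F$, then $4^ka$ never equals $1$ and eventually lies outside $[0,\frac14]$.

We represent the configuration $(\ell,m_1,m_2)$ of $\mathcal M$ by a block $[\ell]$ entered at the point $(4^{-m_1}+2\cdot4^{-m_2},\,0)$. The initial configuration, with both counters zero, corresponds to $z_0$.

The block $[\ell]$ begins with $\mathsf{move}(-2,1)$. Then $\mathcal P_2$ has three options: execute $\mathsf{comb}(1,0)$ and go to $\mathsf{Pow}$; execute $\mathsf{comb}(0,1)$ and go to $\mathsf{Pow}$; or continue as in the table. In the rows with two alternatives, $\mathcal P_1$ chooses.

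| Instruction $\ell$ | Continuation |
|---|---|
| increment $m_1$, go to $\ell'$ | $\mathsf{comb}(\frac14,2)$; $[\ell']$ |
| increment $m_2$, go to $\ell'$ | $\mathsf{comb}(1,\frac12)$; $[\ell']$ |
| if $m_1=0$ go to $\ell'$, else decrement and go to $\ell''$ | $\mathsf{assert}(a\ge1)$; $\mathsf{comb}(1,2)$; $[\ell']$, or $\mathsf{assert}(a\le\frac14)$; $\mathsf{comb}(4,2)$; $[\ell'']$ |
| if $m_2=0$ go to $\ell'$, else decrement and go to $\ell''$ | $\mathsf{assert}(b\ge1)$; $\mathsf{comb}(1,2)$; $[\ell']$, or $\mathsf{assert}(b\le\frac14)$; $\mathsf{comb}(1,8)$; $[\ell'']$ |
| halt | $\mathsf{assert}(0\ge1)$; $\mathsf{Safe}$ |

The first move preserves $a+2b$, and the first two options of $\mathcal P_2$ force it to end in $F^2$. For $a,b\in F$, the binary expansion of $a$ has at most one digit $1$, at an even position. That of $2b$ has at most one, at an odd position. Finite binary expansions are unique, so the move must end at $(4^{-m_1},4^{-m_2})$.

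From this point, the only continuation that passes its assertions reaches the representation of the next configuration of $\mathcal M$. There is no such continuation if $\ell$ is the halting instruction. Finally, the formula for $\mathsf{comb}$ shows that the faithful simulation stays in $[0,3]^2$, also when $\mathcal P_2$ goes to $\mathsf{Pow}$. ∎

When $\mathcal M$ halts, we need $\mathcal P_2$ to win with a uniform margin.

**Lemma 6.** *Suppose that $\mathcal M$ halts, and let $Z\ni z_0$ be compact. There are $k\in\mathbb N$, $\delta>0$ and a strategy of $\mathcal P_2$ with the following property. If all moves end in $Z$, then within $k$ instructions an assertion is reached with $\alpha a+\beta b<\gamma-\delta$.*

*Proof.* For an instruction $I$, let $S_{k,\delta}(I)$ be the set of points of $Z$ from which $\mathcal P_1$, moving within $Z$, can pass $k$ instructions with every assertion relaxed by $\delta$.

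These sets are compact, by induction on $k$. An assertion intersects with a closed half-plane, a choice takes a finite union or intersection, and a move turns a compact set $S$ into $Z\cap(S+\mathbb Re)$. The sets shrink as $k$ increases and $\delta$ decreases. Let $S(I)=\bigcap_{k,\delta}S_{k,\delta}(I)$.

Player $\mathcal P_1$ can remain in the sets $S(I)$ forever. This is immediate at assertions, which then hold exactly, and at choices of $\mathcal P_2$. At his own choices, one of the finitely many successors works for all $k$ and $\delta$. At a move with successor $I'$, the nonempty compact sets $(z+\mathbb Re)\cap S_{k,\delta}(I')$ have a common point.

By Lemma 5, the initial point therefore lies outside some $S_{k,\delta}$ at the first instruction. Backward induction on $k$ gives the strategy of $\mathcal P_2$. ∎

### 3.2 From planar programs to game structures

Define
$$\iota(a,b)=(a,b,-a-b),\qquad X(z)=7\cdot\mathbf 1+\iota(z).$$
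Then $X\ge0$ on $[0,3]^2$, and $X(z_0)=(10,7,4)$. When the counter is $c$, the point $z$ is represented by the accumulated weights $cX(z)$.

The game structure has one vertex for each instruction of the program of Lemma 5, and the additional vertices below. Unspecified weights are zero.

*Charging.* The initial vertex $v_0$ belongs to $\mathcal P_2$. It has a self-loop of weight $(1;X(z_0))$ and an edge to the first instruction.

*Choices.* A choice belongs to its designated player and has an edge to each next instruction.

*Moves.* At $\mathsf{move}(e)$, player $\mathcal P_1$ goes to one of two vertices of his own, with self-loops $(0;\iota(e))$ and $(0;-\iota(e))$ respectively. Each has an exit to the next instruction, of weight $(0;\|\iota(e)\|\mathbf 1)$. This small gift will absorb rounding errors.

*Assertions.* At $\mathsf{assert}(\alpha a+\beta b\ge\gamma)$, player $\mathcal P_2$ either proceeds to the next instruction or starts a *check*. Choose an integer $H$ so large that
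$$p=(\alpha+H,\beta+H,H)\ \text{ has positive entries},\qquad \kappa=7(p_1+p_2+p_3)+\gamma\ \ge\ p_1 .$$
Since the entries of $\iota(z)$ sum to zero,
$$p\cdot X(z)-\kappa=\alpha a+\beta b-\gamma. \tag{1}$$
The check is a chain of five vertices. Each has a self-loop and an exit to the next one, and the last exit leads to $v_0$.

| Vertex | Owner | Self-loop | Exit |
|---|---|---|---|
| 1 | $\mathcal P_1$ | $(0;\,p_2,-p_1,0)$ | $0$ |
| 2 | $\mathcal P_1$ | $(0;\,p_3,0,-p_1)$ | $(0;\,p_2+p_3,0,0)$ |
| 3 | $\mathcal P_2$ | $(-1;\,-\kappa/p_1,0,0)$ | $0$ |
| 4 | $\mathcal P_1$ | $(0;\,-1,17,4)$ | $0$ |
| 5 | $\mathcal P_1$ | $(0;\,1,-1,0)$ | $0$ |

Loops 1 and 2 collect the weights in dimension 1, and loop 3 compares the result with the counter. Loops 4 and 5 prepare a new simulation.

**Lemma 7.** *If $\mathcal M$ does not halt, the first statement of Theorem 3 holds.*

*Proof.* Let $c$ be the current counter. Let $x\in\mathbb Q^3$ be $c_0X(z_0)$ plus the accumulated weights. We show that $\mathcal P_1$ can keep $x\ge0$ while $c\ge0$.

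After each exit from $v_0$, he starts his winning strategy of Lemma 5 from $z_0$. He maintains $x\ge cX(z)$ at each instruction, where $z$ is the current point of the program, and $x\ge cX(z_0)$ at $v_0$. The latter holds initially and is preserved by charging.

To move from $z$ to $z+se$, he takes the loop with the sign of $s$ exactly $\lfloor|s|c\rfloor$ times. The segment between the two points lies in $[0,3]^2$, so $x$ stays nonnegative. The exit gift restores $x\ge cX(z+se)$.

Suppose that $\mathcal P_2$ starts a check. The assertion is true, so $p\cdot x\ge\kappa c$ by (1). Player $\mathcal P_1$ takes loop 1 until $0\le x_2<p_1$, and loop 2 until $0\le x_3<p_1$. Both loops preserve $p\cdot x$. After the exit from vertex 2 we thus have $p_1x_1\ge\kappa c$.

Loop 3 preserves this inequality, so $x_1\ge c$ as long as $c\ge0$. When $\mathcal P_2$ exits, $\mathcal P_1$ takes loop 4 exactly $c$ times and loop 5 exactly $10c$ times. This keeps $x\ge0$ and yields $x\ge(10c,7c,4c)=cX(z_0)$. ∎

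**Lemma 8.** *If $\mathcal M$ halts, the second statement of Theorem 3 holds.*

*Proof.* Apply Lemma 6 to the compact triangle $Z=\{z\mid X(z)\ge-\mathbf 1\}$, obtaining $k$ and $\delta$. Let $x$ denote the accumulated weights.

Player $\mathcal P_2$ plays in rounds. If a round starts at $v_0$ at time $t$, he charges $(t+1)^2$ times and exits. Let $c$ be the resulting counter. Then $t=o(c)$ and $x=cX(z_0)+o(c)$. All asymptotic estimates are as $t\to\infty$, and are uniform over the behaviour of $\mathcal P_1$.

He now tracks a point $z$, initially $z_0$, that moves by $\pm e/c$ at each iteration of a loop $(0;\pm\iota(e))$. He follows the strategy of Lemma 6. The gifts in $k$ instructions are bounded, so $x=cX(z)+o(c)$ during these instructions. While $z\in Z$, each move takes $O(c)$ steps.

If $z$ leaves $Z$, then some $x_i$ is at most $-c+o(c)$ at a time $O(c)$.

Otherwise, an assertion fails by more than $\delta$, and $\mathcal P_2$ starts its check. By (1),
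$$p\cdot x\le(\kappa-\delta)c+o(c),\qquad \|x\|=O(c).$$
Within $O(c)$ steps, $\mathcal P_1$ either brings $x_2$ or $x_3$ below $-c$, or reaches vertex 3. In the latter case $\mathcal P_2$ takes loop 3 exactly $c$ times. Then $p\cdot x\le-\delta c+o(c)$, so some $x_i$ is at most $-\delta c/(p_1+p_2+p_3)+o(c)$, again at a time $O(c)$.

Hence there is $\theta\in(0,1]$, independent of the round, such that every sufficiently late round contains a time $s$ with $\min_ix_i\le-\theta s$.

Once one of these cases has occurred, $\mathcal P_2$ heads back to $v_0$ without further use of loop 3. If he is still in the program, he starts a check at the next assertion. Player $\mathcal P_1$ can prevent the return only by staying forever in one of his self-loops. Each of these has an entry at most $-1$, so the payoff is then at most $-1$. Otherwise there are infinitely many rounds, and the payoff is at most $-\theta$. The counter is never negative. ∎

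### 3.3 Proof of Theorem 3

*Proof of Theorem 3 and Corollary 4.* Lemmas 7 and 8 give the two statements of the theorem. In the first case $\mathcal P_1$ ensures $P_c\ge0$ for every $c$. In the second he fails for $c=0$. Halting of two-counter machines is undecidable [9], so both variants of the threshold problem are undecidable.

For the corollary, multiply $w_1,w_2,w_3$ by a common denominator and start with counter value zero. The only decrementing edges are the loops at vertices 3 of the checks, so Remark 1 applies. If $\mathcal M$ does not halt, $\mathcal P_1$ keeps all three weights nonnegative, which satisfies energy and mean-payoff objectives alike. If $\mathcal M$ halts, $\mathcal P_2$ forces a negative mean-payoff-inf value in some dimension. This violates either kind of objective in that dimension, for every initial credit. ∎

## 4 Approximate setting

The margin $\theta$ in Theorem 3 depends on the halting computation. The next theorem implies that no reduction can have a computable margin.

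**Theorem 9.** *There is an algorithm that, given a game structure of any dimension and rationals $\nu$ and $\varepsilon>0$, computes a partition $V=Y\cup U$ such that:*

- *from every $v\in Y$ and for every $c$, player $\mathcal P_1$ ensures $P_c\ge\nu-\varepsilon$;*
- *from every $v\in U$ and for every $c\ge nW_0$, player $\mathcal P_2$ ensures $P_c\le\nu-\theta$ for some $\theta>0$.*

*Moreover, for each of $\mathrm{val}(v)$ and $\mathrm{val}(v,c)$, one can decide whether it is finite, and if so compute it to any precision. For every $d\ge3$, deciding whether it is nonnegative is $\Pi^0_1$-complete.*

We first construct a limit of finite-horizon games. We then derive from it a sufficient condition for each player to win, and show that one of the conditions always holds.

### 4.1 Finite-horizon games and their limit

A *position* is a vector $z=(b,x)\in\mathbb R\times\mathbb R^d$, made of a counter value $b$ and *reserves* $x$. The *score* of a sequence of positions $z_s=(b_s,x_s)$, for $0\le s\le k$, is
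$$\min_{0\le s\le k}\ \max\Bigl(\ \min_i x_{s,i}\ ,\ \max_{r\le s}(-b_r)\Bigr).$$
Thus the score is below $-a$ exactly when some reserve falls below $-a$ while the counter has always been above $a$. We use two immediate properties.

- **(S1)** Repeating a term does not change the score. Moving each term by at most $a$ changes it by at most $a$.
- **(S2)** Appending terms cannot raise the score. If they are within distance $a$ of $z_k$, it drops by at most $a$.

Let $M_L(v,z)$ be the value of the $L$-step game from $v$ in which $\mathcal P_1$ receives the score of $(z+w(\rho[0,s]))_{s\le L}$. This game is finite, so both players have optimal strategies. The function $M_L(v,z)$ is $1$-Lipschitz in $z$, nondecreasing in $x$, nonincreasing in $b$ and in $L$, and at least $-b$.

**Proposition 10.** *There are functions $m_T(v,z)$, for real $T>0$, and a constant $\Lambda$ computable from $G$, such that:*

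1. *$|M_L(v,z)-m_L(v,z)|\le\Lambda L/h$ for all $v$ and $z$, and all integers $h\ge1$ and $L\ge h^{n+1}$;*
2. *$m_{aT}(v,az)=a\,m_T(v,z)$ for all $a>0$;*
3. *$m_T(v,z)$ is $1$-Lipschitz in $z$, nondecreasing in $x$, nonincreasing in $b$ and in $T$, and at least $-b$.*

*In particular, $m_T(v,z)$ is computable to any precision for rational $T$ and $z$.*

To compare different horizons, we let one cycle of a short play stand for a batch of equal cycles in a long play. Cycles are nested, so we use larger batches at higher levels.

Add time as an extra coordinate by setting $\bar w(e)=(w(e),1)$. Let $\Gamma$ be the number of types of cycles. For an integer $h\ge1$ and a finite path $\pi$, put
$$\widehat w(\pi)=\sum h^{j}\,\bar w(C),$$
where the sum ranges over the cycles closed along $\pi$, and $(j,C)$ is the type of the cycle.

**Lemma 11.** *Let $h,q\ge1$ be integers and let $\sigma$ be a strategy of either player. This player has a strategy $\sigma'$ with the following property. For every play $\rho$ from $v$ consistent with $\sigma'$, there are finite paths $\pi_0,\pi_1,\dots$ from $v$ consistent with $\sigma$, with $\pi_0$ empty, such that:*

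1. *the list of types closed along $\pi_{s+1}$ extends that of $\pi_s$ by at most one entry;*
2. *$\|\bar w(\rho[0,s])-q\,\widehat w(\pi_s)\|\le nW\,(1+\Gamma qh^{n-1}+ns/h)$.*

*Proof.* The strategy maintains a path $\pi$ consistent with $\sigma$ that has the same stack as the real play. It also maintains an integer $p_\tau$ for each type $\tau$, initially $0$. At its own vertices it plays $\sigma(\pi)$. Every edge played is appended to $\pi$.

Suppose that this edge closes a cycle of type $\tau=(j,C)$. Increase $p_\tau$ by one. Let $\gamma$ be the suffix of $\pi$ starting with the first edge of this cycle. It consists of $C$ and possibly of cycles closed earlier, all of level greater than $j$. There are three cases.

- If $\gamma=C$ and $p_\tau<qh^j$, delete $\gamma$ from $\pi$.
- If $\gamma=C$ and $p_\tau=qh^j$, keep the cycle and subtract $qh^j$ from $p_\tau$. Call this cycle *regular*.
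- If $\gamma\ne C$, keep the cycle and subtract $qh^j$ from $p_\tau$. Call this cycle *forced*.

Between steps we always have $p_\tau<qh^j$, so the cases are exhaustive. The two stacks remain equal, and $\pi$ remains consistent with $\sigma$. A kept cycle is never deleted. Taking for $\pi_s$ the path after $s$ real steps gives statement 1. By construction,
$$\bar w(\rho[0,s])-q\,\widehat w(\pi_s)=\bar w(\text{stack})+\sum_{\tau=(j,C)}p_\tau\,\bar w(C). \tag{2}$$

Each regular cycle of level $j$ accounts for at least $qh^j$ real closures of its type, since $p_\tau$ must climb from $0$ to $qh^j$. There are at most $s$ real closures in total. So at most $s/(qh^{j+1})$ regular cycles have level greater than $j$.

For a forced cycle of level $j$, the first cycle closed inside its segment $\gamma$ is regular and has level greater than $j$. The segments of distinct forced cycles of level $j$ are disjoint. Hence there are at most $s/(qh^{j+1})$ forced cycles of level $j$.

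If $f_\tau$ is the number of forced cycles of type $\tau$, then $-qh^jf_\tau\le p_\tau<qh^j$. Summing over all types gives
$$\sum_\tau|p_\tau|\le\Gamma qh^{n-1}+ns/h .$$
Simple paths and simple cycles have weight of norm at most $nW$, so (2) yields statement 2. ∎

*Proof of Proposition 10.* The constants in $O(\cdot)$ below are computable from $n$, $W$ and $\Gamma$.

Fix $h$, $v$ and $z$, and define an auxiliary game from $v$. Along a play, list the vectors $h^{-n}\widehat w(\pi)$ for those prefixes $\pi$ where their time coordinate is at most $1$. Drop the time coordinate, add $z$, and pay $\mathcal P_1$ the score of the resulting sequence. A cycle is closed at least every $n$ steps, so the payoff is determined after boundedly many steps. This game therefore has a value $g_h(v,z)$ and optimal strategies.

Let $L\ge h^{n+1}$ and $q=\lfloor L/h^n\rfloor$, so that $1\le L/(qh^n)\le1+1/h$. Apply Lemma 11 to an optimal strategy $\sigma$ of either player. Dividing its second statement by $L$ gives
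$$\bigl\|\bar w(\rho[0,s])/L-h^{-n}\widehat w(\pi_s)\bigr\|=O(1/h)\qquad(0\le s\le L). \tag{3}$$
By its first statement, $(\widehat w(\pi_s))_{s\le L}$ is, up to repetitions, the sequence of values of $\widehat w$ on the prefixes of $\pi_L$.

Extend $\pi_L$ to a play consistent with $\sigma$. Compare the sequence scored by the auxiliary game on this play with the sequence given by the prefixes of $\pi_L$. One is a prefix of the other. By (3), the time coordinate of $h^{-n}\widehat w(\pi_L)$ is $1+O(1/h)$, and a single cycle adds at most $n/h$ to it. So the additional terms are within $O(1/h)$ of the last common term in the time coordinate. The same then holds in the other coordinates, which change at most $W$ times as fast.

By (3), (S1) and (S2), the auxiliary payoff differs by $O(1/h)$ from the score of $(z+w(\rho[0,s])/L)_{s\le L}$. This holds for an optimal strategy of each player. Hence, for a computable $\Lambda$,
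$$\bigl|M_L(v,Lz)/L-g_h(v,z)\bigr|\le\frac{\Lambda}{2h}\qquad\text{for all }z\text{ and all }L\ge h^{n+1}.$$

The functions $M_L(v,Lz)/L$ thus form a uniformly Cauchy sequence. Let $m_1(v,z)$ be its limit, and put $m_T(v,z)=T\,m_1(v,z/T)$. Statements 1 and 2 follow. We also have
$$m_T(v,z)=\lim_{N\to\infty}M_{\lfloor NT\rfloor}(v,Nz)/N,$$
so statement 3 is inherited from $M$. Finally, $M_L(v,z)$ is computable for rational $z$, and statement 1 gives a computable rate for this limit. ∎

### 4.2 Strategies for $\mathcal P_2$

In this subsection and the next, we take $\nu=0$ and fix a rational $\varepsilon\in(0,1]$. Put
$$K=nW,\qquad\eta=\varepsilon/(2K).$$
Let $G^\ast$ be the ordinary multi-mean-payoff game on the graph of $G$, with no counter and with weights $w_i+\varepsilon-Kw_0$ for $1\le i\le d$. In $G^\ast$, player $\mathcal P_1$ wins if all mean-payoff-inf values are nonnegative.

**Theorem 12** ([12]). *The winner of a finite game with a conjunction of objectives "mean-payoff-inf $\ge0$" is decidable. From a vertex where $\mathcal P_1$ does not win, $\mathcal P_2$ has a memoryless winning strategy.*

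**Lemma 13.** *If $\mathcal P_1$ wins $G^\ast$ from $v$, then he ensures $P_c\ge-\varepsilon$ from $v$ for every $c$.*

*Proof.* If the counter stays nonnegative, every prefix $\pi$ has $w_0(\pi)\ge-c$. So $w_i(\pi)+\varepsilon|\pi|$ is at least the $i$-th weight of $\pi$ in $G^\ast$ minus the constant $Kc$. ∎

**Lemma 14.** *Suppose that $\mathcal P_1$ wins $G^\ast$ from no vertex, and that for some integer $T\ge1$,*
$$m_T(v,(\eta,W\mathbf 1))<0\qquad\text{for all }v\in V. \tag{4}$$
*Then there is $\theta>0$ such that $\mathcal P_2$ ensures $P_c\le-\theta$ from every vertex, for every $c\ge nW_0$.*

*Proof.* Let $\tau_u$ be a memoryless winning strategy of $\mathcal P_2$ from $u$ in $G^\ast$. Every simple cycle $C$ reachable from $u$ under $\tau_u$ has $w_0(C)\ge0$. Otherwise $w_0(C)\le-1$, all weights of $C$ in $G^\ast$ would be at least $-nW+K=0$, and $\mathcal P_1$ could repeat $C$ forever. By the cycle decomposition, the counter under $\tau_u$ never falls more than $(n-1)W_0$ below its starting value.

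By (4) and Proposition 10, there are $\theta_0>0$ and $t_0$ with $\theta_0t_0\ge nW_0$ such that
$$M_{Tt}(v,t(\eta,W\mathbf 1))<-\theta_0t\qquad\text{for all }v\text{ and all }t\ge t_0. \tag{5}$$

Let $b(t)$ and $x(t)$ be the counter and the accumulated weights at time $t$. Player $\mathcal P_2$ plays in rounds, each starting at some vertex $u$ with counter at least $nW_0$.

He first follows $\tau_u$, for at least one step, until a time $t\ge t_0$ with $b(t)\ge\eta t$. Since $x(t)\le Wt\mathbf 1$, inequality (5) and monotonicity apply. Within $Tt$ further steps he can force some $x_i$ below $-\theta_0t$, while keeping the counter above $\theta_0t\ge nW_0$. He does so and starts a new round. The counter is never negative.

If there are infinitely many rounds, the payoff is at most $-\theta_0/(T+1)$. Otherwise he eventually follows one $\tau_u$ forever, and $b(t)<\eta t$ for all large $t$. Since $\tau_u$ wins $G^\ast$, some $i$ satisfies $x_i(t)+\varepsilon t-Kb(t)<0$ infinitely often. At all large such times, $x_i(t)<-\varepsilon t/2$. ∎

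### 4.3 Strategies for $\mathcal P_1$

Player $\mathcal P_1$ will play a sequence of finite-horizon games of growing length. Errors in the reserves are absorbed by $\varepsilon$. Errors in the counter need more care, because a small positive counter is very different from an exhausted one. He therefore works with an overestimate of the counter, and renews it whenever it becomes small.

**Definition 15.** A *certificate* consists of a nonempty set $A\subseteq V$, an integer $T\ge1$, and positive rationals $\beta\le\frac13$ and $\delta\le\min(\varepsilon/30,\beta/12)$, such that:

- **(C1)** $m_T(v,(3\beta,\frac\varepsilon4\mathbf 1))>-3\delta$ for all $v\in A$;
- **(C2)** $m_T(v,(\beta/2,W\mathbf 1))<-6\delta$ for all $v\notin A$;
- **(C3)** $m_T(v,z)-m_{2T+1}(v,z)<\delta$ for all $v\in V$ and all $z$ with $\|z\|\le W$.

**Lemma 16.** *Given a certificate, $\mathcal P_1$ ensures $P_c\ge-\varepsilon$ from every vertex of $A$, for every $c$.*

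*Proof.* Choose an integer $t_0$ so large that $c\le\beta t_0$, that $\beta t_0/2\ge W+\beta$, and that
$$|M_L-m_L|\le\frac{\delta L}{2T+1}\qquad\text{for all }L\ge t_0. \tag{6}$$
We count time from $t_0$ instead of $0$, which does not affect the payoff.

*The strategy.* Player $\mathcal P_1$ maintains a *virtual position* $z=(b,x)$, initially $(c,0)$, to which the weight of each edge is added. A *reset* at time $t$ replaces $z$ by $t(3\beta,\frac\varepsilon4\mathbf 1)$. He resets at time $t_0$, and afterwards whenever $b\le\beta t$. At every time $t$ we have $\|z\|\le Wt$.

The play is divided into phases, the first starting just after the initial reset. A phase starting at time $t$ ends at time $2t$ or at the next reset, whichever comes first. If it starts at $(v,z)$, then $\mathcal P_1$ follows during the phase an optimal strategy of the game defining $M_{(2T+1)t}(v,z)$.

*The invariant.* We show that each phase starts with
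$$m_{Tt}(v,z)\ge-3\delta t. \tag{7}$$
For the first phase this is (C1). Assume (7). By (C3), homogeneity and (6), the strategy used in the phase guarantees a score of at least $-5\delta t$.

Let $t'\le2t$ be a time in the phase. Let $v'$ and $z'=(b',x')$ be the vertex and virtual position at that time, before any reset that ends the phase. If no reset is triggered, then $b'>\beta t'$. If one is triggered, then $b'>\beta(t'-1)-W\ge\beta t'/2$. In particular, the virtual counter exceeds $5\delta t$ throughout the phase.

The terms $-b_r$ coming from the phase so far are thus below $-5\delta t$, and cannot contribute to the guaranteed score. It follows that
$$x'\ge-5\delta t\,\mathbf 1, \tag{8}$$
and that the rest of the strategy still guarantees score $-5\delta t$ from $(v',z')$. Its remaining horizon is at least $2Tt\ge Tt'$. Hence $M_{Tt'}(v',z')\ge-5\delta t$, and (6) gives
$$m_{Tt'}(v',z')\ge-6\delta t. \tag{9}$$

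If the phase ends at $t'=2t$ without a reset, then (9) is the invariant for the next phase. If it ends with a reset, then $b'\ge\beta t'/2$ and $x'\le Wt'\mathbf 1$. Monotonicity, homogeneity and (9) give $m_T(v',(\beta/2,W\mathbf 1))\ge-6\delta$. So $v'\in A$ by (C2), and (C1) restores the invariant after the reset.

*The payoff.* We may assume that the real counter never becomes negative. Between resets, it differs from the virtual counter by a constant.

We claim that at each reset time $r$, the real counter is at most $\beta r$. This holds for $r=t_0$. If it holds at $r$, then until the next reset the virtual counter exceeds the real one by at least $2\beta r$. At the next reset time $r'$, the virtual counter is at most $\beta r'$. This proves the claim for $r'$, and also shows that $r'\ge2r$.

By (8), a reset at time $r$ raises each reserve by at most $(\frac\varepsilon4+5\delta)r$. Reset times at least double, so the total raise up to time $t$ is at most $2(\frac\varepsilon4+5\delta)t$. Using (8) again, each real accumulated weight at time $t$ is at least
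$$-5\delta t-2\left(\tfrac\varepsilon4+5\delta\right)t=-\left(\tfrac\varepsilon2+15\delta\right)t\ \ge\ -\varepsilon t.\qquad∎$$

**Lemma 17.** *Either (4) holds for some integer $T\ge1$, or there is a certificate. An algorithm can find such a $T$ or a certificate.*

*Proof.* Let $m_\infty=\inf_Tm_T$. By Proposition 10, this function is finite, $1$-Lipschitz and nonincreasing in $b$, and it satisfies $m_\infty(v,az)=a\,m_\infty(v,z)$ for $a>0$. By Dini's theorem, $m_T$ converges to $m_\infty$ uniformly on compact sets. Put
$$A=\{v\mid m_\infty(v,(b,W\mathbf 1))\ge0\text{ for some }b>0\}.$$
If $A$ is empty, then (4) holds for all large $T$.

Otherwise, choose one $b>0$ that works for all $v\in A$. Choose a positive rational $\beta\le\frac13$ with $3\beta\le b\varepsilon/(4W)$. Homogeneity and monotonicity give $m_\infty(v,(3\beta,\frac\varepsilon4\mathbf 1))\ge0$ on $A$. So (C1) holds for all $T$ and all $\delta>0$.

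For $v\notin A$ we have $m_\infty(v,(\beta/2,W\mathbf 1))<0$. Choose a positive rational $\delta\le\min(\varepsilon/30,\beta/12)$ so small that all these numbers are below $-6\delta$. Then (C2) and (C3) hold for all large $T$.

Conditions (4), (C1) and (C2) are strict inequalities between computable reals. So is (C3), because the maximum of a computable $2$-Lipschitz function over a cube is computable using finite grids. All four conditions are therefore semi-decidable, and a parallel search through all candidates terminates. ∎

### 4.4 Proof of Theorem 9

*Computing the partition.* Subtract $\nu$ from $w_1,\dots,w_d$. This leaves $W_0$ unchanged. We may assume $\varepsilon\le1$. Start with $Y=\emptyset$ and $U=V$. We maintain three properties:

- the induced graph $G[U]$ is a game structure;
- no vertex of $\mathcal P_1$ in $U$ has an edge to $Y$;
- from each vertex of $Y$, player $\mathcal P_1$ ensures $P_c\ge-\varepsilon$ for every $c$.

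While $U$ is nonempty, solve $G[U]^\ast$ by Theorem 12. If $\mathcal P_1$ wins from some vertices, let $A$ be the set of these vertices. Otherwise run the search of Lemma 17 on $G[U]$.

If the search establishes (4), stop. Player $\mathcal P_1$ cannot leave $U$, so Lemma 14 gives the required strategies of $\mathcal P_2$ in $G$. If it finds a certificate, let $A$ be the set of that certificate.

Whenever we obtain a set $A$, Lemma 13 or Lemma 16 shows that $\mathcal P_1$ ensures $P_c\ge-\varepsilon$ from $A$ in $G[U]$, for every $c$. Move to $Y$ the attractor of $A$ in $G[U]$, that is, the vertices from which he can force a visit to $A$.

The first two properties are preserved by the usual properties of attractors. For the third, $\mathcal P_1$ forces a visit to $A$ and then uses his strategy for the current counter value. If $\mathcal P_2$ ever leaves the old set $U$, he switches to the strategy already available there. Mean payoffs do not depend on finite prefixes, so this is correct. Each iteration shrinks $U$, so the algorithm terminates.

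*Unknown credit.* Now let $W$ refer to the original weights. Finite payoffs are at most $W$, so running the algorithm with $\nu=W+2$ and $\varepsilon=1$ decides whether $\mathrm{val}(v)=+\infty$. If the value is finite, running it on a fine grid of thresholds locates the value to any precision.

Moreover, if $\mathrm{val}(v)<\nu-\varepsilon$, then $v\in U$, and so $\mathrm{val}(v,c)<\nu$ for all $c\ge nW_0$. Since $\nu$ and $\varepsilon$ are arbitrary,
$$\mathrm{val}(v,c)=\mathrm{val}(v)\qquad\text{for all }c\ge nW_0. \tag{10}$$

*Small fixed credit.* Let $c<B=nW_0$. Build a game structure $G'$ from a copy of $G$, a sink with self-loop $(-1;0,\dots,0)$, and vertices $(u,j)$ for $u\in V$ and $0\le j<B$, owned by the owner of $u$.

For each edge $e$ from $u$ to $u'$, give $(u,j)$ an edge of weight $(0;w_1(e),\dots,w_d(e))$. With $j'=j+w_0(e)$, this edge leads to the sink if $j'<0$, to $(u',j')$ if $0\le j'<B$, and to $u'$ in the copy of $G$ otherwise.

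Compare $G$ from $v$ with credit $c$, and $G'$ from $(v,c)$ with any credit at least $B$. The two games coincide until the counter of $G$ leaves $[0,B)$. If it becomes negative, both payoffs are $+\infty$. If it reaches at least $B$ at a vertex $u'$, both continuations have value $\mathrm{val}_G(u')$ by (10). Hence $\mathrm{val}_G(v,c)=\mathrm{val}_{G'}((v,c))$, which is computable by the previous case.

*Completeness.* Since values are computable, being negative is semi-decidable, so being nonnegative is in $\Pi^0_1$. In the game of Theorem 3, both $\mathrm{val}(v_0,0)$ and $\mathrm{val}(v_0)$ are nonnegative exactly when $\mathcal M$ does not halt. This gives $\Pi^0_1$-hardness for $d=3$, and for larger $d$ by duplicating a dimension. ∎
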